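# A short proof of inverse localization on integrable polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enciso, García-Ruiz and Peralta-Salas showed that rescaled eigenfunctions of rational rectangles and integrable triangles approximate every solution of the Helmholtz equation, and that this fails strongly for irrational rectangles. We give a short proof that treats all shapes, dimensions and both boundary conditions at once. In place of the equidistribution of lattice points, it uses only the density of rational points on a sphere. We also correct one case of the statement: on the equilateral triangle, the stated symmetry condition is insufficient at the centroid and unnecessary at every other interior point.

## 1. Results

A *wave* is a solution of $\Delta\varphi+\varphi=0$ on $\mathbb R^d$, $d\ge2$. Let $P$ be an open box or one of the three integrable triangles, placed by a similarity as in the table. To $P$ we attach a finite group $G\subset O(d)$ and a $G$-invariant lattice $L$. We identify $\mathbb R^2$ with $\mathbb C$ and put $\omega=e^{2\pi i/3}$, $\ell=4\pi/3$.

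| $P$ | position | $G$ | $L$ |
|---|---|---|---|
| box | $\prod_i(0,l_i)$, $l_d=\pi$ | sign changes | $\bigoplus_i(\pi/l_i)\mathbb Z$ |
| right isosceles | $0<y_2<y_1<\pi$ | signed permutations | $\mathbb Z^2$ |
| equilateral | vertices $0,\ \ell,\ \ell e^{i\pi/3}$ | $y\mapsto\omega^jy,\ \omega^j\bar y$ | $\mathbb Z[\omega]$ |
| hemiequilateral | vertices $0,\ \ell e^{i\pi/3},\ i\ell\sqrt3/2$ | $y\mapsto\pm\omega^jy,\ \pm\omega^j\bar y$ | $\mathbb Z[\omega]$ |

Call $P$ *rational* if it is a triangle, or a box with all $l_i^2/l_d^2\in\mathbb Q$. Impose Dirichlet or Neumann conditions, and put $\chi(g)=\det g$ or $\chi(g)=1$ respectively. Eigenfunctions extend to $\mathbb R^d$ by reflection. If $u$ has eigenvalue $\lambda>0$, its *rescaling at $z$* is the wave
$$u^z(x)=u(z+x/\sqrt\lambda).$$

Let $\|u\|_2^2$ be the mean of $|u|^2$ over $P$. Call $u$ *normalized* if it is real and $\|u\|_2=1$. The constant $1$ is immaterial, since the target wave can be multiplied by a scalar. A real wave is a *local limit at $z$* if it is the $C^\infty_{\rm loc}$ limit of $u_j^z$ for normalized eigenfunctions $u_j$ with strictly increasing eigenvalues. Such a sequence is orthonormal.

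Finally, $\mathrm{MW}^s$ is the Banach space of real waves with finite norm $\sup_x(1+|x|)^{(d-1)/2}|\varphi(x)|$.

**Theorem 1.** *Fix a ball $B\subset\mathbb R^d$ and an integer $m\ge0$.*

**(a)** *Let $P$ be rational. There are eigenvalues $\lambda_j\uparrow\infty$ with the following property. For every real wave $\varphi$ and $\varepsilon>0$ there are open sets $O_j\subset P$ with $|P\setminus O_j|\to0$ such that, for each $z\in O_j$, some normalized eigenfunction $u$ with eigenvalue $\lambda_j$ satisfies $\|u^z-\varphi\|_{C^m(B)}<\varepsilon$.*

**(b)** *Let $P$ be rational. Every real wave with $\varphi\circ g=\chi(g)\varphi$ for all $g\in G$ is a local limit at every $z\in\overline P$.*

**(c)** *Let $P$ be an irrational box. Every nonzero $\varphi\in\mathrm{MW}^s$ has positive $C^0(B)$ distance from the set of all rescalings of all eigenfunctions. There is no sequence of eigenfunctions for which $u_j^z$, with $z$ uniform in $P$, converges in law to Berry's random wave.*

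**Theorem 2.**

**(a)** *On the equilateral triangle, every real wave is a local limit at every $z\in P$ other than the centroid. At the centroid, some real wave with $\varphi(\bar x)=-\varphi(x)$ (Dirichlet) or $\varphi(\bar x)=\varphi(x)$ (Neumann) is not a limit of rescaled eigenfunctions.*

**(b)** *On the hemiequilateral triangle, every real wave that is odd (Dirichlet) or even (Neumann) in each coordinate is a local limit at every $z\in P$.*

### Relation to the original statement

These statements contain the main theorem of Enciso, García-Ruiz and Peralta-Salas [1, §1.2.2], including its higher-dimensional version, subject to two necessary corrections.

First, the eigenfunction in Theorem 1(a) depends on $z$. It does so in the construction of [1, §3] too, although the statement there suppresses this. The dependence cannot be removed. Suppose $|\varphi(x)-\varphi(x')|>2\varepsilon$ for some $x,x'\in B$, and one $u$ served all of $O_j$. Then $O_j+x/\sqrt{\lambda_j}$ and $O_j+x'/\sqrt{\lambda_j}$ would be disjoint, forcing $|O_j|\le|P|/2+o(1)$. One can, however, fix the orthonormal sequence in advance and let only the subsequence depend on $z$ (§6.1).

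Second, Theorem 1(b) has exactly the symmetry conditions of [1, Appendix B.1] for boxes and the right isosceles triangle. For the other two triangles, [1] asks only for the symmetries in Theorem 2. Its argument for these cases uses sums of trigonometric products that need not satisfy the boundary condition on the slanted sides. Theorem 2 shows that the claim is false at the centroid of the equilateral triangle, and proves it everywhere else.

In [1], inverse localization is said to *fail strongly* if the waves at positive distance form an open dense subset of $\mathrm{MW}^s$. Theorem 1(c) identifies this subset as $\mathrm{MW}^s\setminus\{0\}$.

### Previous work and what is new

Inverse localization was proved for spheres and standard tori in [3], and characterized for flat tori in [2]. For polygons, the only earlier proof I know is that of [1].

Its positive part uses equidistribution of lattice points on ellipsoids [4, 5], bounds for representation numbers of quadratic forms, and approximation by translates of Bessel functions. It needs a separate error computation for each of the four shapes. Its negative part uses jet spaces, global approximation with decay, and the open mapping theorem.

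The proof of Theorem 1 in §§2–4 uses none of these. We approximate one plane wave at a time by $N$ nearby rational directions of our own choosing. The reflected terms then have mean square exactly $1/N$, so no lattice points need to be counted. One estimate gives both (a) and (b).

I keep three earlier ideas: treating reflected terms in mean square, and using Dirichlet's approximation theorem, both from [1]; and using a second operator that is scalar on eigenspaces, from [2, §4]. Theorem 2 and the sharp form of Theorem 1(c) appear to be new.

## 2. Three classical facts

Write $e_k(y)=e^{ik\cdot y}$ and $\Pi f=\sum_{g\in G}\chi(g)\,f\circ g$.

**Reflection** (see [6]). Let $\Lambda=\{y:k\cdot y\in2\pi\mathbb Z\text{ for all }k\in L\}$ and $\mathbb T=\mathbb R^d/\Lambda$. The reflections in the sides of $P$ generate $\Lambda\rtimes G$, with fundamental domain $P$. Odd or even reflection therefore identifies the eigenfunctions of $P$ with the eigenfunctions of $\mathbb T$ satisfying $u\circ g=\chi(g)u$. Mean squares over $P$ and over $\mathbb T$ agree.

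Hence the complex eigenspace $E_r$ for $r^2$, possibly zero, is spanned by the functions $u_k=\Pi e_k$ with $k\in L$, $|k|=r$. Directly from the definition,
$$u_k^z=\sum_{g\in G}\chi(g)\,e^{ik\cdot gz}\;e_{k/|k|}\circ g. \tag{1}$$
Parseval's identity and the triangle inequality give
$$\Big\|\sum_kc_ku_k\Big\|_2\le|G|\Big(\sum_k|c_k|^2\Big)^{1/2}. \tag{2}$$

**Plane waves are dense.** Every wave is a $C^\infty_{\rm loc}$ limit of linear combinations of the $e_\xi$, $\xi\in S^{d-1}$. Indeed, its expansion in spherical harmonics converges in $L^2_{\rm loc}$, hence in $C^\infty_{\rm loc}$ by interior regularity. Each term has the form $\int_{S^{d-1}}e_\xi\,Y(\xi)\,d\xi$ with $Y$ a spherical harmonic, and is a limit of Riemann sums.

**Rational directions are dense.** If $P$ is rational, then $D=\mathbb QL\cap S^{d-1}$ is dense in $S^{d-1}$. Indeed, inner products on $L$ are rational, and $L$ contains a unit vector $v_0$. Thus $v_0-2\frac{v_0\cdot v}{v\cdot v}v\in D$ for every nonzero $v\in\mathbb QL$. Given a unit vector $\xi\ne v_0$, this point tends to $\xi$ as $v\to v_0-\xi$.

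## 3. Proof of Theorem 1(a) and (b)

Write $\|\cdot\|$ for the $C^m(\overline B)$ norm. Constants $C$ depend only on $P,B,m$. For complex waves define
$$p_{r,z}(\varphi)=\inf_{u\in E_r}\big(\|u^z-\varphi\|+\|u\|_2\big).$$
This is a seminorm in $\varphi$, bounded by $\|\varphi\|$. It is upper semicontinuous in $z$, being an infimum of continuous functions.

The term $\|u\|_2$ serves only for normalization, which we deal with first. Call $k$ *generic* if its $G$-orbit has $|G|$ points.

**Lemma 3.** *For each $0<\varepsilon<1$ there is $K$ with the following property. Suppose that $L$ has at least $K$ generic points of length $r$, that $\varphi$ is real, and that $p_{r,z}(\varphi)<\varepsilon$. Then some normalized $u\in E_r$ has $\|u^z-\varphi\|<3\varepsilon$.*

*Proof.* Taking real parts gives a real $u\in E_r$ with $\|u^z-\varphi\|<\varepsilon$ and $\|u\|_2<1$. By (1), all $u_k^z$ lie in one compact subset of $C^m(\overline B)$. So if $K$ is large, two generic $k,k'$ of length $r$, in different orbits, satisfy $\|u_k^z-u_{k'}^z\|<\varepsilon$.

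Since $\|u_k-u_{k'}\|_2^2=2|G|$, the real or imaginary part $v$ of $u_k-u_{k'}$ has $\|v\|_2\ge1$. Then $\|u+tv\|_2=1$ for some $t\in[0,2]$, and $u+tv$ is the required function. ∎

We will use radii $r$ divisible by $j!$. Since $D$ contains infinitely many generic points, Lemma 3 applies to these radii once $j$ is large. It remains to make $p_{r,z}(\varphi)$ small.

**The estimate.** Fix $\xi\in S^{d-1}$ and $N\ge1$. Choose $\xi_1,\dots,\xi_N\in D$ within $1/N$ of $\xi$, so that no difference $\xi_\nu-\xi_{\nu'}$ with $\nu\ne\nu'$ is fixed by any $g\in G\setminus\{1\}$. This can be done one point at a time: each choice must avoid finitely many proper affine subspaces, and these meet the sphere in a nowhere dense set.

For any integer $n\ge1$ with all $n\xi_\nu\in L$, put
$$u=\frac1N\sum_{\nu}e^{-in\xi_\nu\cdot z}\,u_{n\xi_\nu}\in E_n,\qquad t_g(z)=\frac1N\sum_\nu e^{in\xi_\nu\cdot(gz-z)}.$$
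By (2), $\|u\|_2\le|G|N^{-1/2}$. Expand $u^z$ by (1) and replace each $e_{\xi_\nu}$ by $e_\xi$, at a total cost of at most $C/N$. We obtain
$$p_{n,z}\Big(\sum_{g\in G}\chi(g)\,t_g(z)\,e_\xi\circ g\Big)\le CN^{-1/2}\qquad\text{for every }z. \tag{3}$$

**Proof of (a).** We have $t_1=1$. For $g\ne1$, the $N$ frequencies $n(g^{-1}\xi_\nu-\xi_\nu)\in L$ of $t_g$ are distinct, so $|t_g|^2$ has mean $1/N$ over $\mathbb T$. Thus (3) and Cauchy–Schwarz give
$$\int_Pp_{n,z}(e_\xi)\,dz\le CN^{-1/2}.$$
This applies to $n=j!$ for all large $j$, and $N$ is arbitrary. Hence
$$\int_Pp_{j!,z}(\varphi)\,dz\longrightarrow0$$
for every plane wave $\varphi$. By subadditivity and density, it holds for every wave.

Assume $\varepsilon<1$. For large $j$ take $\lambda_j=(j!)^2$ and $O_j=\{z\in P:p_{j!,z}(\varphi)<\varepsilon/3\}$. These sets are open, and $|P\setminus O_j|\to0$ by Markov's inequality. Lemma 3 finishes the proof. ∎

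**Proof of (b).** Fix $z$. By Dirichlet's pigeonhole principle there are integers $q_j\ge1$ with $j!\,\operatorname{dist}(q_jz,\Lambda)\to0$. Take $n=n_j=q_j\,j!$.

For large $j$ we have $j!\,\xi_\nu\in L$, so
$$n_j\xi_\nu\cdot(gz-z)=j!\,\xi_\nu\cdot(g-1)(q_jz)\longrightarrow0\pmod{2\pi}.$$
Thus $t_g(z)\to1$ for every $g$. Since $N$ is arbitrary, (3) gives $p_{n_j,z}(\Pi e_\xi)\to0$. By subadditivity and density, $p_{n_j,z}(\Pi\varphi)\to0$ for every wave $\varphi$.

For the waves in (b), $\Pi\varphi=|G|\varphi$. Apply Lemma 3 and diagonalize over $B,m,\varepsilon$. ∎

## 4. Proof of Theorem 1(c)

Put $\alpha_i=\pi^2/l_i^2$. Then $\alpha_d=1$ and, say, $\alpha_1\notin\mathbb Q$. On the $\mathbb Q$-span of the $\alpha_i$, choose a real-valued $\mathbb Q$-linear map sending $\alpha_1$ to $1$ and $\alpha_d$ to $0$. Subtracting a real multiple of the identity, we get a $\mathbb Q$-linear map $\tau$ for which the numbers $\beta_i=\tau(\alpha_i)/\alpha_i$ have minimum $0$ and are not all $0$.

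Let $A=\sum_i\beta_i\partial_i^2$. In the plane, $A$ is just a multiple of $\partial_1^2$. For $k\in L$ we have $\sum_i\beta_ik_i^2=\tau(|k|^2)$. So every eigenfunction with eigenvalue $\lambda$ satisfies
$$Au^z+\kappa u^z=0,\qquad\kappa=\tau(\lambda)/\lambda\in[0,\max_i\beta_i].$$

Suppose $\varphi\in\mathrm{MW}^s$ is a uniform limit on $B$ of such rescalings. Along a subsequence the numbers $\kappa$ converge. Hence $A\varphi+\kappa\varphi=0$ for some $\kappa\ge0$, first in distributions on $B$ and then everywhere by analyticity.

Freeze the variables with $\beta_i=0$ and rescale the other $d'$ variables, where $1\le d'<d$. This gives an entire solution of $\Delta v+\kappa v=0$ on $\mathbb R^{d'}$ with
$$v=O(|x|^{-(d-1)/2})=o(|x|^{-(d'-1)/2}).$$
Such a $v$ is zero. For $d'=1$, which covers planar rectangles, this is immediate. For $\kappa=0$ it follows from Liouville's theorem. Otherwise we use Rellich's argument: each spherical harmonic coefficient of $v$ is a multiple of some $r^{1-d'/2}J_\nu(\sqrt\kappa\,r)$, which is not $o(r^{-(d'-1)/2})$. Hence $\varphi=0$.

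For the last assertion, recall that Berry's random wave is an almost surely locally uniformly convergent series $\sum_i\gamma_i\phi_i$. Here the $\gamma_i$ are independent standard Gaussians and the $\phi_i\in\mathrm{MW}^s$ are the Fourier–Bessel waves. It lies in any given $C^0(B)$ neighborhood of $\phi_1$ with positive probability: a far tail is small with positive probability and, independently, the remaining coefficients can be near $(1,0,\dots,0)$.

We have shown that some such open neighborhood contains no rescaled eigenfunction. The portmanteau theorem now rules out convergence in law. ∎

This completes the proof of Theorem 1.

## 5. Proof of Theorem 2

Here $L=\mathbb Z[\omega]$ and $\Lambda=i\sqrt3\,\ell L=(\omega-1)\ell L$. Let $G_0$ be the group of the equilateral triangle.

### 5.1 The centroid

The rotation by $2\pi/3$ about the centroid is $Ry=\omega y+\ell$. Since $g\ell-\ell\in\Lambda$ for $g\in G_0$, we find for $k=a+b\omega$ that
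$$u_k\circ R=e^{ik\cdot\ell}u_k=\omega^{-(a+b)}u_k,\qquad|k|^2\equiv(a+b)^2\pmod3.$$
So an eigenfunction is $R$-invariant if $3\mid\lambda$, and satisfies $u+u\circ R+u\circ R^2=0$ otherwise.

Any limit of rescalings at the centroid therefore satisfies $\varphi(\omega x)=\varphi(x)$ or $\sum_{j=0}^2\varphi(\omega^jx)=0$. In polar coordinates, the waves
$$J_1(r)\sin\theta+J_3(r)\sin3\theta\quad\text{(Dirichlet)},\qquad J_0(r)+J_1(r)\cos\theta\quad\text{(Neumann)}$$
have the stated parity and satisfy neither identity.

### 5.2 Reduction to interpolation on one orbit

**Lemma 4.** *Let $f=\sum_kb_ke_k$, where the $k\in L\setminus\{0\}$ all have the same length, and let $\psi$ be a wave. If $\Phi=\sum_g\chi(g)f(gz)\,\psi\circ g$ is real, it is a local limit at $z$.*

*Proof.* Call the numbers $e^{ik\cdot gz}$, $g\in G$, the *phases* of $k$. Take a finite list of nonzero lattice vectors of equal length, with repetitions allowed. We claim that it can be replaced by another such list, whose directions are arbitrarily near prescribed ones and whose phases are arbitrarily near the original ones.

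Given an angle $\theta$, choose $\beta\in L\setminus\{0\}$ with argument near $\theta$. Then choose a large integer $q$ with $qz$ very near $\Lambda$, and put $\gamma=1+q\beta$. Multiplication by $\gamma$ turns each $k$ in the list by nearly $\theta$. It barely changes the phases, because
$$(\gamma k)\cdot gz-k\cdot gz=(\beta k)\cdot g(qz).$$
The same holds for $\bar\gamma$ with the angle $-\theta$.

Multiply one entry by $\gamma$ and all the others by $\bar\gamma$. Then multiply all entries by a new $\gamma$, chosen for the new list. The lengths remain equal. Up to arbitrarily small errors, one direction has turned by $2\theta$, and the other directions and all phases are unchanged. Doing this for each entry proves the claim.

To make $p_{r,z}(\Phi)$ small, we may assume that $\psi=\sum_\mu c_\mu e_{\xi_\mu}$ is a finite sum. For each pair $(k,\mu)$, list $N$ copies of $k$, and move them to vectors $k'_{k,\mu,\nu}$ with directions near $\xi_\mu$. Arrange that all these vectors are distinct, and put
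$$u=\frac1N\sum_{k,\mu,\nu}b_kc_\mu\,u_{k'_{k,\mu,\nu}}.$$
By (1), $u^z$ is as near to $\Phi$ as we like. By (2), $\|u\|_2=O(N^{-1/2})$. The new circle contains at least $N$ lattice points, of which at most 12 are not generic. Let $N\to\infty$ and apply Lemma 3. ∎

The next lemma is a form of Dedekind's factorization of the group determinant of $S_3$. Put $Q(a)=a_0^2+a_1^2+a_2^2-a_0a_1-a_1a_2-a_2a_0$.

**Lemma 5.** *Given a function $F$, put $a_j=F(\omega^jz)$ and $b_j=F(\omega^j\bar z)$ for $j\in\mathbb Z/3$. Suppose $Q(a)\ne Q(b)$ and $\sum a_j\ne-\sum b_j$. Then some linear combination $f$ of the $F\circ h$, $h\in G_0$, vanishes at $\omega^{\pm1}z$ and $\omega^{\pm1}\bar z$ and has $(f(z),f(\bar z))=(1,1)$. If also $\sum a_j\ne\sum b_j$, the same holds with $(1,0)$ in place of $(1,1)$.*

*Proof.* For $t=0,\pm1$, let $F_t(y)=\sum_j\omega^{-jt}F(\omega^jy)$, $\hat a_t=F_t(z)$ and $\hat b_t=F_t(\bar z)$. Both $F_t(y)$ and $F_{-t}(\bar y)$ are multiplied by $\omega^t$ under $y\mapsto\omega y$. Their values at $(z,\bar z)$ are $(\hat a_t,\hat b_t)$ and $(\hat b_{-t},\hat a_{-t})$.

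For $t=\pm1$, these vectors have determinant $Q(a)-Q(b)\neq0$. For $t=0$, their sum is a nonzero multiple of $(1,1)$, and they are independent under the extra hypothesis. So for each $t$, some combination $f_t$ of the two functions has the desired values at $(z,\bar z)$. Take $f=(f_{-1}+f_0+f_1)/3$. ∎

### 5.3 The equilateral triangle

By Lemma 4, it suffices to find $f$ with $f(z)=1$ and $f(gz)=0$ for $g\ne1$.

Try $F=e_k$ with $k=i\sqrt3\in L$. Then $a_j=e^{2\pi is_j}$, where the $s_j\in(0,1)$ are the barycentric coordinates of $z$. Also $b_j=\overline{a_{-j}}$ and $a_0a_1a_2=1$. With $\sigma=a_0+a_1+a_2$, we have $Q(a)=\sigma^2-3\bar\sigma$, and
$$\begin{gathered}Q(a)-Q(b)=(\sigma-\bar\sigma)(\sigma+\bar\sigma+3),\\ \bar\sigma-\sigma=\prod_j(1-a_j),\qquad\sigma+\bar\sigma+3=|1+a_0+a_0a_1|^2.\end{gathered}\tag{4}$$
Thus $\sigma\ne\bar\sigma$. Moreover, $\sigma+\bar\sigma+3$ vanishes only if $a_0=a_1=a_2=\omega^{\pm1}$, which means that $z$ is the centroid. At other points, all hypotheses of Lemma 5 hold unless $\sigma=it$ with $t$ real and nonzero.

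In that case use $F=e_{2k}$. This replaces $a_j$ by $a_j^2$, and $\sigma$ by $\sigma'=\sigma^2-2\bar\sigma=-t^2+2it$. The real and imaginary parts of $\sigma'$ are nonzero. If $\sigma'+\bar\sigma'+3=0$, then $t^2=3/2$ and $|\sigma'|^2=33/4$, whereas (4) would force $\sigma'=3\omega^{\pm1}$. So Lemma 5 applies. This proves Theorem 2(a). ∎

### 5.4 The hemiequilateral triangle

The torus $\mathbb T$ is a module over the principal ideal domain $L$. Give $w\in\mathbb T$ the coordinates $\theta_j=\operatorname{Re}(\omega^jw)\in\mathbb R/2\pi\mathbb Z$. This identifies $\mathbb T$ with the triples of sum zero. Multiplication by $\omega$ shifts them cyclically, and conjugation swaps $\theta_1$ and $\theta_2$.

Put $X(w)=\sum_j\cos\theta_j$ and $Y(w)=Q(\cos\theta_0,\cos\theta_1,\cos\theta_2)$. Then $X\ge-3/2$ by (4), and
$$Y(w)=\frac12\sum_j(\cos\theta_{j+1}-\cos\theta_{j+2})^2=\sum_j2\sin^2\frac{\theta_j}2\,\sin^2\frac{\theta_{j+1}-\theta_{j+2}}2. \tag{5}$$
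Call $z\in\mathbb T$ *regular* if its twelve images under $G$ are distinct. Points of $P$ are regular.

**Claim.** *For every regular $z$ there is $\kappa\in L$ with $X(\kappa z)>3/2$ and $Y(\kappa z)\ne Y(\kappa\bar z)$.*

Given the claim, apply Lemma 5 to the even function $F(y)=\cos\operatorname{Re}(\kappa y)$. We get $f$ such that $f(gz)=1$ for the four maps $y\mapsto\pm y,\pm\bar y$, and $f(gz)=0$ for the other $g\in G$. Lemma 4 with $\psi=\varphi/4$ then gives Theorem 2(b).

*Proof of the claim.* The set of $z$ admitting no such $\kappa$ is closed and stable under multiplication by integers. Torsion points are dense in every closed subgroup of $\mathbb T$, and regularity is an open condition. So it suffices to treat a regular torsion point $z$. Let $\alpha L$ be its annihilator.

The choice $\kappa=\alpha$ works unless $Y(\alpha\bar z)=0$. In that case the three coordinates of $\alpha\bar z$ have equal cosines and sum zero, so they are equal. Thus $(\omega-1)\alpha\bar z=0$, and $\bar\alpha$ divides $(\omega-1)\alpha$. The quotient has norm 3, so it is a unit times $\omega-1$. Therefore $\alpha/\bar\alpha$ is a unit, and $\arg\alpha\in\frac\pi6\mathbb Z$.

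Up to a unit, then, $\alpha=q$ or $\alpha=q(\omega-1)$ for a positive integer $q$. In these two cases put, respectively,
$$n=q,\quad w_0=\tfrac{2\pi}n(0,1,-1);\qquad\qquad n=3q,\quad w_0=\tfrac{2\pi}n(-2,1,1).$$
The module $Z=\{w:\alpha w=0\}$ consists of the triples with entries in $\frac{2\pi}n\mathbb Z$ and differences in $\frac{2\pi}q\mathbb Z$. It is $G$-invariant, has $|\alpha|^2$ elements, and equals both $Lz$ and $Lw_0$.

Choose $\kappa$ with $\kappa z=w_0$, and put $w=\kappa\bar z$. Multiplication by $\kappa$ is a bijection of $Z$. Since $z$ is regular, the six points $\pm\omega^jw_0$ are distinct and differ from $w$.

These six points and $0$ are not regular, while the twelve points of $Gz$ are. Hence $|\alpha|^2\ge19$, so $q\ge5$ in the first case and $q\ge3$ in the second. Accordingly
$$X(w_0)\ge1+2\cos72^\circ>\tfrac32\qquad\text{or}\qquad X(w_0)\ge2\cos40^\circ+\cos80^\circ>\tfrac32.$$

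It remains to show that $Y(w)\ne Y(w_0)$. On $Z$, each nonzero term on the right of (5) is at least $\mu=2\sin^2(\pi/n)\sin^2(\pi/q)$. Equality holds exactly when $\theta_j=\pm2\pi/n$ and $\theta_{j+1}-\theta_{j+2}=\pm2\pi/q$. In particular $Y(w_0)=2\mu$.

Suppose $Y(w)=2\mu$. The three cosine differences sum to zero, so at least two terms are nonzero. Hence two terms equal $\mu$, and after a cyclic shift they are those with $j=1,2$. Then
$$w=\pm\tfrac{2\pi}n(0,1,-1)\quad\text{or}\quad w=\pm\tfrac{2\pi}n(-2,1,1),\qquad\text{and}\quad\theta_2-\theta_0=\pm\tfrac{2\pi}q.$$
The last condition excludes the second option when $n=q\ge5$, and the first when $n=3q$. So $w=\pm w_0$, a contradiction. ∎

## 6. Complements

Nothing above depends on this section.

### 6.1 One sequence for all points and waves

*For rational $P$ there is a single orthonormal sequence of eigenfunctions such that, for almost every $z$, every real wave is a subsequential limit of its rescalings at $z$. For the waves of Theorem 1(b), this holds at every $z$.*

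By Theorem 1 and separability, there is a countable family of normalized eigenfunctions $U$ such that the $U^w$, $w\in\mathbb T$, are dense among real waves, and the $U^0$ are dense among the symmetric ones. For an integer $n\ge1$, the function $U(n\,\cdot)$ is a normalized eigenfunction whose rescaling at $z$ is $U^{nz}$.

For each $U$, let $n$ run through arbitrarily long blocks of consecutive integers. Choose the blocks one at a time, so far out that no eigenvalue is repeated. The resulting functions are orthonormal. For each $U$, the points $nz$ accumulate at every point of the closed subgroup of $\mathbb T$ generated by $z$. That subgroup always contains $0$, and it equals $\mathbb T$ for almost every $z$ by Kronecker's theorem. ∎

### 6.2 The companion theorems of [1]

**Almost integrable polygons.** Let $\Omega$ be a polygon made of finitely many tiles of the reflection tiling of a rational $P$. Every $u\in E_r$ satisfies the boundary condition of $\Omega$ and has the same mean square there. Integrating over $\Omega$ in §3 proves Theorem 1(a) for $\Omega$, and the proof of (b) is unchanged.

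The two remaining results need the same multiplicity theorems as in [1]. Given those, they follow from one lemma. Eigenfunctions are extended to the plane by their explicit formulas.

**Lemma 6.** *Let $T_1,\dots,T_s$ be differential operators with real polynomial coefficients. Suppose that $T_1f,\dots,T_sf$ are linearly dependent for every rescaled eigenfunction $f$, but independent for some $f=\varphi_0\in\mathrm{MW}^s$. Then inverse localization fails strongly.*

*Proof.* Let $\Gamma(f)$ be the Gram determinant of the $T_if$ in $L^2(B')$, for a ball $B'\Subset B$. By interior estimates, $\Gamma$ vanishes on all $C^0(B)$ limits of rescaled eigenfunctions. For any $\varphi\in\mathrm{MW}^s$, the polynomial $t\mapsto\Gamma(\varphi+t\varphi_0)$ has leading coefficient $\Gamma(\varphi_0)$, which is nonzero by analyticity. So the waves at positive distance are dense. They form an open set because distance is continuous. ∎

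On waves $\int_0^{2\pi}e_{(\cos\theta,\sin\theta)}h(\theta)\,d\theta$, the operators $\partial_1$, $\partial_2$ and $M=x_1\partial_2-x_2\partial_1$ act on the density $h$ as $i\cos\theta$, $i\sin\theta$ and $\partial_\theta$. The wave determines $h$.

**Robin conditions.** On the square and the equilateral triangle with a small positive Robin parameter, each eigenspace is spanned by at most two explicit modes [7, Theorem 1.1; 8, Theorem 1.5]. Each mode is a sum of at most 12 plane waves. Lemma 6 applies with the operators $1,\partial_1,\dots,\partial_1^{24}$ and the density $h=1$.

**Ellipses.** The separated modes of an ellipse with foci $(\pm c,0)$ form a basis and are eigenfunctions of $M^2+c^2\partial_1^2$ [9]. Outside a countable set of eccentricities, the Dirichlet and Neumann spectra are simple [10, Theorem 1.1]. On the disc, modes of different angular order have different eigenvalues (Siegel's theorem and its Neumann analogue; see [11]).

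In all these cases, every eigenfunction is an eigenfunction of $M^2+c^2\partial_1^2$. Rescaling replaces $M$ by $M+a\partial_1+b\partial_2$ for constants $a,b$. Using $\partial_2^2f=-f-\partial_1^2f$, we see that the operators
$$M^2,\ \partial_1M,\ \partial_2M,\ \partial_1^2,\ \partial_1\partial_2,\ \partial_1,\ \partial_2,\ 1$$
satisfy the first hypothesis of Lemma 6.

A nontrivial combination of them acts on densities as $P_2\partial_\theta^2+P_1\partial_\theta+P_0$, where the $P_i$ are trigonometric polynomials of degree at most 2, not all zero. If it killed $h=1+\cos6\theta$, it would kill $1$ and $e^{\pm6i\theta}$ separately, since their images have disjoint frequencies. That forces all $P_i=0$. So Lemma 6 applies.
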